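\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\Sum}{\textsc{Sum}}
\newcommand{\Min}{\textsc{Min}}
\newcommand{\Max}{\textsc{Max}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\pad}{\mathtt{e}}
\newcommand{\vo}{\mathtt{o}}
\newcommand{\vt}{\mathtt{t}}
\newcommand{\vp}{\mathtt{p}}
\newcommand{\vn}{\mathtt{n}}
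\newcommand{\para}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{Approximate Verification with Nested Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nested weighted automata express long-run properties such as average response
time. Verifying a system exactly against a non-deterministic limit-average
automaton is undecidable, but the known proofs depend on arbitrarily small
differences in value. We determine for which of the standard classes of nested
limit-average automata verification is possible approximately. There is a fixed
automaton, with weights $0$ and $1$ and no silent transitions, whose worst-case
value on a given finite-state system cannot be approximated within any constant
factor. With silent transitions, even values in $[0,1]$ cannot be approximated
within any error below $1/2$. Over ultimately periodic behaviors, it is
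undecidable whether the worst-case value is at most $1$ or infinite. In
contrast, the worst-case value is computable to any precision if there are no
silent transitions and the slave automata either are regular, or compute
non-negative sums with boundedly many of them active at a time.
\end{abstract}

\section{Introduction}

Quantitative specifications assign a number to every behavior of a system, and
verification asks how large this number can be. Weighted automata are a standard
language for such specifications~\cite{CDH10}. Chatterjee, Henzinger and
Otop~\cite{CHO15} extended them to \emph{nested weighted automata}, in which a
master automaton launches slave automata and averages the values they return.
The model captures average response time, and it has recently received tool
support~\cite{HMSY26}.

The value of a word is the infimum over its runs. Checking that \emph{all}
behaviors of a system have a small value is thus a universality question. For
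non-deterministic limit-average automata this question is undecidable, with or
without nesting~\cite{CHO15,DDGRT10}.

\begin{example}\label{ex:intro}
A client may bind each session to one of several servers. The master automaton
guesses the server and, at each request, launches a slave that counts the steps
until this server answers. The value of a word is the average response time
under the best bindings. A designer who aims at an average of $10$ steps rarely
needs to tell $10$ from $10.001$. It would be enough to tell ``at most $10$ on
every behavior'' from ``at least $11$ on some behavior''.
\end{example}

The known undecidability proofs do not exclude such a test. In them, an error in
an encoded computation changes the total weight by a constant, and its effect on
the average vanishes as the computation grows. On finite words, approximation
does restore decidability: Colcombet and Daviaud~\cite{CD13} showed that the
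worst-case average cost of a distance automaton can be computed to any precision.
We ask whether nested weighted automata admit approximate verification as well.

We make three contributions. First, we show how to magnify an error of one unit
into an arbitrarily large error of an average (Section~\ref{s:programs}). An
integer $n$ is represented by a length of roughly $x^{2^n}$. Adding one becomes
squaring, and squaring only has to be checked up to a constant factor.

Second, we classify approximate verification for the limit-average automata
of~\cite{CHO15} (Section~\ref{s:problems}).
\begin{itemize}
\item There is a fixed $(\LimAvg;\Sum^+)$-automaton without silent transitions
for which, for every $K>1$, it is undecidable whether the worst-case value on a
given system is at most $1$ or at least $K$. With silent transitions, slaves that
read a single letter already give the gap $\varepsilon$ versus $1-\varepsilon$
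inside $[0,1]$. Both results persist over ultimately periodic words and for lower
limits of averages, where the first gap becomes $1$ versus $\infty$.
\item The first result uses unboundedly many concurrent slaves, and the second
uses silent transitions. For a $(\LimAvg;\Sum^+)$-automaton that has neither, we
decide whether the worst-case value is finite and compute it to any precision.
\end{itemize}
Table~\ref{tab} collects these results.

Third, we apply the negative results to universality, to refinement between
specifications, and to ratio automata on finite words
(Section~\ref{s:applications}). To our knowledge, no inapproximability result
was known for any of these problems with non-negative weights.

\section{Preliminaries}

\para{Weighted automata.}
A weighted automaton over finite words has rational weights on its transitions.
The value of a run is the minimum ($\Min$), the maximum ($\Max$), the sum
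($\Sum$), the sum of absolute values ($\Sum^+$), or the bounded sum ($\Sum^B$) of
its weights. The bounded sum is the sum if all partial sums lie in $[-B,B]$, and
is $B$ otherwise; we assume $B\ge1$. The functions $\Min$, $\Max$ and $\Sum^B$
are called \emph{regular}.

\para{Nested weighted automata.}
We follow~\cite{CHO15}. A $(\LimAvg;g)$-automaton $\A$ consists of a B\"uchi
automaton, the \emph{master}, whose transitions are labeled by $g$-automata, the
\emph{slaves}. A run on an infinite word $w$ consists of a run of the master and,
for each position $i$, a run of the slave named by the $i$-th transition on a
finite factor of $w$ starting at $i$. We say that this slave is \emph{launched}
at $i$. If the factor is empty, the transition is \emph{silent}. Otherwise the
slave returns the value of its run. The run of $\A$ is accepting if all its
components are accepting and infinitely many transitions are not silent. If
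$v_1,v_2,\dots$ are the returned values in the order of launching, the run has
the value
\[ \limsup_{n\to\infty}\ \frac1n\sum_{i\le n}v_i . \]
The value $\A(w)$ is the infimum over accepting runs, and is $\infty$ if there
are none. Later papers such as~\cite{CHO16} use $\liminf$ instead; we call this
the \emph{lower-limit semantics}.

An automaton is \emph{without silent transitions} if no slave accepts the empty
word. It has \emph{width} at most $k$ if, in every accepting run, each position
is read by at most $k$ slaves~\cite{CHO16}.

\para{Approximation questions.}
A \emph{system} $M$ is a finite automaton without an acceptance condition. Its
\emph{traces} are the labels of its infinite runs. The \emph{worst-case value}
$\val_M(\A)$ is the supremum of $\A(w)$ over the traces $w$. We say that it is
\emph{undecidable whether $X$ or $Y$} if no algorithm, given an instance that
satisfies one of the two, always tells which.

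\para{Counter automata.}
A \emph{counter automaton} is a finite automaton with finitely many counters, in
which every transition keeps, increments or resets each counter. An
\emph{interval} of a counter is a maximal sequence of consecutive transitions of
a run that do not reset it. The \emph{count} of the interval is the number of
increments of this counter in it. An infinite run is \emph{accepting} if it resets
every counter infinitely often, and \emph{bounded} if its counts are bounded.
A \emph{pattern} $E$ is built from finite words by concatenation and a unary
operator $\sharp$. The word $E(n)$ results from reading every $\sharp$ as the
$n$-th power.

The following known results are needed only for the positive part of the paper.

\begin{theorem}\label{t:known}
(1)~A $(\LimAvg;g)$-automaton with regular $g$ and without silent transitions
can be effectively converted to an equivalent non-nested limit-average automaton
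with a B\"uchi condition~\cite[Key reduction lemma]{CHO15}.

(2)~Let $\varphi$ be a morphism from $\Sigma^+$ to a finite semigroup $S$. Every
non-empty word has a factorization tree of height at most $9|S|$ whose leaves are
letters and in which the children of any node with more than two children all
have the same idempotent image~\cite{Sim90}.

(3)~It is decidable whether a counter automaton has a bounded accepting run on
every infinite word. If it does not, there are a word $x$ and a pattern $E$ such
that, whenever $n_j\to\infty$, the word $xE(n_1)E(n_2)\cdots$ is infinite and has
no bounded accepting run~\cite{BC17}.
\end{theorem}

Item~(3) is a form of the complementation theorem of Boja\'nczyk and Colcombet:
the words without a bounded accepting run form an effectively $\omega S$-regular
language. If this language is non-empty, then $x$ and $E$ are obtained from an
expression for it by keeping one suitable summand of each sum and writing
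$\sharp$ for the exponents $*$ and $S$.

\section{Min-Programs and Their Magnification}\label{s:programs}

All our reductions go through the same intermediate model.

\para{Informal description.}
A min-program computes with integers using $\min$ and $\pm1$. An input word will
claim a number for every executed instruction. The automaton only has to detect a
claim that is too large, because a claim that is too small never helps to reach
a large output.

\para{Listings and programs.}
Fix six variables $\vo,\vt,\vp_1,\vp_2,\vn_1,\vn_2$. An \emph{instruction} is a
\emph{reset} $v:=0$, or it assigns to a variable the minimum of one or two
\emph{arguments} $u+d$, where $u$ is a variable and $d\in\{-1,0,1\}$. There are
finitely many instructions. A \emph{listing} is a sequence $I_1\cdots I_\ell$ of
instructions in which every variable is assigned before it is read. Let $\pi_j$
be the integer assigned by $I_j$ when the listing is executed. The \emph{output}
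is $\pi_\ell$. A \emph{program} is a regular set of listings.

\para{Chains.}
If $I_j$ has the argument $u+d$ and $I_i$ is the last earlier instruction that
assigns $u$, we have a \emph{dependency} $i\to j$ with \emph{offset} $d$. A
\emph{chain} is a path of dependencies starting at a reset. It is \emph{full} if
it ends at $\ell$, and its \emph{height} is the sum of its offsets. Thus $\pi_j$
is the least height of a chain ending at $j$. The \emph{load} of a chain is the
sum of $2^{-\pi_j}$ over its indices $j$. The load of a listing is the largest
load of its chains.

We use deterministic two-counter machines started with both counters at zero. The
halting state has no outgoing edge. Every other state has either one increment
edge, or a zero-test edge and a decrement edge for the same counter. The next
lemma adapts known constructions~\cite{ABK11,DFS98}; what we add is the bound on
the load.

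\begin{lemma}\label{l:programs}
From a two-counter machine one can construct programs $P$ and $P'$ as follows.
\begin{enumerate}
\item If the machine halts after $h$ steps, every listing in $P$ has a full chain
of height at most $2h$ whose prefixes all have height at most $3h$.
\item If it does not halt, $P$ contains listings of load at most $90$ with
arbitrarily large outputs.
\item If it halts, some listing in $P'$ has output $1$. Otherwise all listings in
$P'$ have output at most $0$.
\end{enumerate}
Every listing in $P$ ends with $\vo:=\min(\vo+1,\vt)$. In a listing from $P'$,
only $I_1$ is a reset.
\end{lemma}
\begin{proof}
Translate an edge that acts on counter $c$ as follows:
\[
\begin{array}{ll}
\text{increment:} & \vp_c:=\vp_c+1;\ \ \vn_c:=\vn_c-1,\\
\text{decrement:} & \vp_c:=\vp_c-1;\ \ \vn_c:=\vn_c+1;\ \ \vo:=\min(\vo,\vp_c),\\
\text{zero test:} & \vo:=\min(\vo,\vn_c).
\end{array}
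\]
A \emph{simulation} copies $\vo$ to $\vp_1,\vp_2,\vn_1,\vn_2$ and then translates
a path of the control graph that starts in the initial state. Let $a$ be the value
of $\vo$ at its beginning. While the path follows the computation of the machine,
$\vo$ stays equal to $a$, and $\vp_c$ and $\vn_c$ equal $a$ plus and minus the
value of counter $c$. The first wrong edge is a decrement of a zero counter or a
zero test of a positive counter. It makes $\vo\le a-1$, and $\vo$ never increases
during a simulation.

A listing in $P'$ consists of $\vo:=0$, a simulation that ends in the halting
state, and $\vo:=\vo+1$. This gives~(3).

A listing in $P$ consists of $\vo:=0$ and one or more \emph{rounds}. A round
consists of $\vt:=0$, a simulation in which $\vt:=\vt+1$ is inserted twice after
every edge, and $\vo:=\min(\vo+1,\vt)$.

We prove~(1) by induction on the number of rounds, starting from the chain that
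consists of $\vo:=0$. If the last round has no wrong edge, it has at most $h$
edges, and we take the chain through $\vt$. Otherwise the first wrong edge is
among the first $h$ edges. Take the chain for the preceding rounds, of height
$a\le 2h$. Extend it through $\vp_c$ if the wrong edge is a decrement of $c$, or
through $\vn_c$ if it is a zero test of $c$, and from that edge on through $\vo$.
The new prefixes have height at most $a+h$, and the final height is at most
$(a-1)+1$.

For~(2), let round number $a=0,1,2,\dots$ simulate $\lfloor a/2\rfloor+1$ steps
correctly. It raises $\vo$ from $a$ to $a+1$. It has at most $2a+8$ instructions
that do not assign $\vt$, and these assign values of at least $a/2-1$. A chain
begins either with $\vo:=0$ or with assignments of $0,1,2,\dots$ to $\vt$, and
contains no other assignments to $\vt$. Its load is therefore at most
$2+\sum_{a\ge0}(2a+8)2^{1-a/2}<90$.
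\end{proof}

\para{Key magnification lemma.}
We now replace $\pi_j$ by a number $x_j$ that is doubly exponential in $\pi_j$,
leaving a margin $K$ at every dependency. The number used at the resets depends
on $K$ and on a bound for the load, but not on the length of the listing.

\begin{lemma}[Magnification]\label{l:magnify}
Consider a listing of load $\Lambda$, and integers $B\ge\Lambda+1$ and $K\ge1$.
There are positive integers $x_1,\dots,x_\ell$ such that
\begin{enumerate}
\item $x_j=(2K)^{B-1}$ if $I_j$ is a reset,
\item $Kx_j\le x_i^{2^d}$ for every dependency $i\to j$ with offset $d$, and
\item $x_j\ge(2K)^{2^{\pi_j}(B-\Lambda)}$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda_j$ be the largest load of a chain ending at $j$. Put
$e_j=2^{\pi_j}(B-\Lambda_j)>0$ and $x_j=\lceil(2K)^{e_j}\rceil$. Then (1) and (3)
hold. For a dependency we have $\pi_i+d\ge\pi_j$ and
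$\Lambda_i\le\Lambda_j-2^{-\pi_j}$, so
\[ 2^de_i\ \ge\ 2^{\pi_j}\bigl(B-\Lambda_j+2^{-\pi_j}\bigr)\ =\ e_j+1 . \]
Hence $Kx_j\le(2K)^{e_j+1}\le(2K)^{2^de_i}\le x_i^{2^d}$.
\end{proof}

\para{Grids and blocks.}
A \emph{row} is a word in $\la^+\lb$. A \emph{grid} is a non-empty sequence of
rows followed by $\lc$, and its \emph{size} is its number of $\la$'s. A
\emph{line} of a grid is either the set of all its $\lb$-positions or the set of
$\la$-positions of one row. The size lies between the number of rows times the
least, and times the greatest, number of $\la$'s in a row. Hence
\begin{equation}\label{e:lines}
\text{a grid of size $z$ has a line with at most, and a line with at least,
$\sqrt z$ elements.}
\end{equation}
The \emph{square} of side $x$ is the grid $(\la^x\lb)^x\lc$. Its size is $x^2$,
its length is at most $3x^2$, and all its lines have $x$ elements. A
\emph{region} is a non-empty sequence of grids. A \emph{block} for the listing
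$I_1\cdots I_\ell$ is a word
\[ \#\ I_\ell R_\ell\ I_{\ell-1}R_{\ell-1}\ \cdots\ I_1R_1 , \]
where the instructions are letters and the $R_j$ are regions. The order is
reversed because slaves read forward.

Let $z_j$ be the least size of a grid in $R_j$. A dependency $i\to j$ with offset
$d$ is \emph{violated} if $z_j>z_i^{2^d}$. If a chain of height $s$ leads from $i$
to $j$ and has no violated dependency, then
\begin{equation}\label{e:chain}
z_j\le z_i^{2^s}.
\end{equation}

\section{Approximation Problems}\label{s:problems}

\para{Conventions.}
For a regular set $\mathcal B$ of blocks, let $M(\mathcal B)$ be a system whose
traces are the infinite words all of whose prefixes extend to words of
$\mathcal B^*$. Its traces with infinitely many $\#$'s are exactly the words of
$\mathcal B^\omega$. Each non-deterministic automaton below may guess at the
start that $\#$ occurs finitely often, verify this with its B\"uchi condition,
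and return $0$ at every position. Otherwise it requires infinitely many $\#$'s
and performs exactly one \emph{test} of its choice in each block. So only the
words of $\mathcal B^\omega$ need to be considered.

\subsection{Inapproximability without Silent Transitions}

The idea is to multiply two counts. If a region of length $n$ consists of grids
of size $z_j$, and each grid launches a slave that returns $z_i$, the total is
about $n\cdot z_i/z_j$. The average over the region thus measures a quotient of
two local quantities. If each region is longer than everything before it, that
average is visible in the upper limit.

\para{The automaton $\A_1$.}
All slaves are $\Sum^+$-automata with weights $0$ and $1$. The slave $\Zero$
reads one letter and returns $0$. For a variable $u$, the slaves $\Size_u$ and
$\Line_u$ move to the next instruction letter that assigns $u$ and choose a grid
in its region. Then $\Size_u$ returns the size of this grid, and $\Line_u$
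returns the number of elements of a line of its choice.

In a \emph{dependency test}, the master chooses an instruction letter $I_j$ and
one of its arguments $u+d$, and proceeds as follows.
\begin{itemize}
\item If $d=0$, it launches $\Size_u$ at every $\lc$ of $R_j$.
\item If $d=-1$, it launches $\Line_u$ at every $\lc$ of $R_j$.
\item If $d=1$, it chooses a line in each grid of $R_j$ and launches $\Size_u$ at
all positions of these lines.
\end{itemize}
These slaves inspect $R_i$, where $i\to j$ is the corresponding dependency. In
the \emph{output test}, the master launches $\Size_\vo$ at $\#$. At all other
positions it launches $\Zero$. The \emph{cost} of a factor is the sum of the
values of the slaves launched in it.

\begin{lemma}\label{l:tests}
Let $i\to j$ be a dependency with offset $d$ in a block.
\begin{enumerate}
\item If it is violated, its test can be performed so that $R_j$ costs at most
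$|R_j|$, and the cost of each prefix of $R_j$ exceeds its length by at most
$z_i^2$.
\item Let $R_i$ consist of squares of side $x_i$, let $R_j$ consist of $m$
squares of side $x_j$, and let $Kx_j\le x_i^{2^d}$ with $K\ge1$. Then every way of
performing the test costs at least $Kmx_j^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~Let all slaves choose a grid of size $z_i$, and let $\Line_u$ choose a
smallest line. Every grid of $R_j$ has size greater than $z_i^{2^d}$. If $d\le0$,
each grid costs at most $z_i^{2^d}$, by~\eqref{e:lines}, and this cost arises at
its last letter. Let $d=1$ and consider a grid of $R_j$. If all its rows have at
least $z_i$ letters $\la$, choose the line of $\lb$'s. Each row then costs at
most its length, at its last letter. Otherwise choose a row with fewer than $z_i$
letters $\la$. The grid then costs less than $z_i^2$, which is less than its size.

(2)~For $d=0,-1,1$ the cost is $mx_i^2$, $mx_i$ and $mx_jx_i^2$, respectively.
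Each of these is at least $Kmx_j^2$.
\end{proof}

\begin{theorem}[Main inapproximability result]\label{t:main}
Let $K\ge2$ be an integer. Given a system $M$, it is undecidable whether
$\val_M(\A_1)\le1$ or $\val_M(\A_1)\ge K$.
\end{theorem}
\begin{proof}
Given a two-counter machine, take $P$ from Lemma~\ref{l:programs} and put
$x_0=(12K)^{90}$. Let $\mathcal B$ be the set of blocks for listings in $P$ in
which the regions of resets consist of squares of side $x_0$. This set is
effectively regular. Let $M=M(\mathcal B)$.

Suppose that the machine halts after $h$ steps, and put $H=(x_0^2)^{2^{3h}}$.
In a block, consider the chain from Lemma~\ref{l:programs}(1). If it has no
violated dependency, then $z_\ell\le H$ by~\eqref{e:chain}. The output test can be
performed at cost $z_\ell$, which is at most $H$ and at most the length of the
block. Otherwise let $i\to j$ be the first violated dependency of the chain. Then
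$z_i\le H$ by~\eqref{e:chain}, and we use Lemma~\ref{l:tests}(1). Thus every word
of $\mathcal B^\omega$ has an accepting run in which each block costs at most its
length and, for all $t$, the first $t$ positions cost at most $t+H^2$. Hence
$\val_M(\A_1)\le1$.

Suppose that the machine does not halt. We build a trace block by block. Assume
that $n$ letters have been written. Apply Lemma~\ref{l:magnify}, with margin $6K$
and $B=91$, to a listing from Lemma~\ref{l:programs}(2). The resets receive the
number $x_0$. Choose the output so large that $x_\ell^2\ge K(n+1)$. For
$j=\ell,\dots,1$, let $R_j$ consist of $m_j$ squares of side $x_j$, where $m_j$
is so large that $R_j$ is at least as long as the entire word before it. The
resulting block belongs to $\mathcal B$.

Consider the test that an accepting run performs in this block. If it is the
output test, the first $n+1$ positions cost at least $K(n+1)$. If it tests a
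dependency $i\to j$, then $R_j$ costs at least $6Km_jx_j^2$ by
Lemma~\ref{l:tests}(2), and $R_j$ ends at a position of at most
$2|R_j|\le6m_jx_j^2$. So the average reaches $K$ in every block, and the trace
has value at least $K$.
\end{proof}

\subsection{Inapproximability with Silent Transitions}

Silent transitions let a run choose the positions over which it averages. It can
then compare two counts directly, and slaves that read one letter suffice.

\para{The automaton $\A_2$.}
Here every region is a single grid. The system \emph{pads} each block by inserting
$\pad^N$ after every $\la$ and every $\lb$, where $\pad$ is a new letter. To
\emph{charge} a set of positions means to return $1$ at each of them. To
\emph{credit} it means to return $0$ at all the padding letters that follow its
positions. All other transitions are silent. The test of a dependency $i\to j$
with offset $d$ is as follows.
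\begin{itemize}
\item If $d=0$, credit the $\la$'s of $R_j$ and charge the $\la$'s of $R_i$.
\item If $d=-1$, credit the $\la$'s of $R_j$ and charge a line of $R_i$.
\item If $d=1$, credit a line of $R_j$ and charge the $\la$'s of $R_i$.
\end{itemize}
The output test charges the $\la$'s of $R_\ell$ and credits the $\la$'s in the
region of the next instruction letter that assigns $\vt$. The automaton $\A_2$
does not depend on $N$. It has width $1$, and it is a $(\LimAvg;g)$-automaton for
each of the five functions $g$. All its accepting runs have values in $[0,1]$.

\begin{theorem}\label{t:silent}
Let $0<\varepsilon<1/2$. Given a system $M$, it is undecidable whether
$\val_M(\A_2)\le\varepsilon$ or $\val_M(\A_2)\ge1-\varepsilon$.
\end{theorem}
\begin{proof}
Fix $N$ with $1/(N+1)\le\varepsilon$, and put $K=N^2$ and $x_0=(2K)^{90}$. Let
$\mathcal B$ consist of the padded blocks for listings in $P$, with one grid per
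region and the square of side $x_0$ at each reset. Let $M=M(\mathcal B)$.

Call a performed test \emph{cheap} if it credits at least as many positions as it
charges. Its average is then at most $1/(N+1)$. By~\eqref{e:lines}, a violated
dependency $i\to j$ has a cheap test that charges at most $z_i$ positions. On the
other hand, if $R_i$ and $R_j$ are squares whose sides satisfy
$Kx_j\le x_i^{2^d}$, the test charges at least $K$ times as many positions as it
credits. Its average is then at least $K/(K+N)=N/(N+1)$.

Suppose that the machine halts, and define $H$ from $x_0$ as in
Theorem~\ref{t:main}. We claim that every block has a cheap test that charges at
most $H$ positions. If the chain from Lemma~\ref{l:programs}(1) has a violated
dependency, test the first one. Otherwise $z_\ell\le H$. Let $i\to\ell$ be the
dependency given by the argument $\vt$ of $I_\ell$. If $z_\ell\le z_i$, use the
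output test. If $z_\ell>z_i$, this dependency is violated and $z_i<H$. This proves
the claim. Every test has a non-silent transition, so the resulting run is
accepting, and its value is at most $1/(N+1)$.

Suppose that the machine does not halt. After $n$ letters, append the block of
squares given by Lemmas~\ref{l:programs}(2) and~\ref{l:magnify}, with margin $K$,
$B=91$ and $x_\ell^2\ge Kn$. An output test in this block raises the average to
at least $K/(K+1)$ before it credits anything. So a run with infinitely many
output tests has value at least $K/(K+1)\ge N/(N+1)$. Any other accepting run
eventually performs only dependency tests, and also has value at least $N/(N+1)$.
\end{proof}

\subsection{Periodic Words and Lower Limits}

The traces of large value constructed above grow rapidly and exploit the upper
limit. We now show that neither feature is essential. We replace the output test
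by a comparison between the two ends of a block.

Let $\A_1'$ and $\A_2'$ be $\A_1$ and $\A_2$ with the output test replaced by the
following \emph{closing test}. The automaton $\A_1'$ chooses a grid of $R_\ell$
and, at each of its $\la$'s, launches a slave that counts the grids in the region
of the next reset. The automaton $\A_2'$ charges the $\la$'s of $R_\ell$ and
credits the $\la$'s in the region of the next reset.

\begin{theorem}\label{t:periodic}
Suppose that we use the lower-limit semantics, or take the supremum in $\val_M$
over ultimately periodic traces only, or both. Given $M$, it is undecidable
(1)~whether $\val_M(\A_1')\le1$ or $\val_M(\A_1')=\infty$, and
(2)~for each $0<\varepsilon<1/2$, whether $\val_M(\A_2')\le\varepsilon$ or
$\val_M(\A_2')\ge1-\varepsilon$.
\end{theorem}
\begin{proof}[Proof of (1)]
Let $M=M(\mathcal B)$, where $\mathcal B$ is the set of all blocks for listings in
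$P'$. Suppose that the machine does not halt. Every block has a chain from $1$ to
$\ell$ of height at most $0$. If this chain has a violated dependency, we use
Lemma~\ref{l:tests}(1). Otherwise $z_\ell\le z_1$ by~\eqref{e:chain}. Since $R_1$
has at most $|R_1|/z_1$ grids, the closing test can be performed at cost at most
$|R_1|$. So every trace has a run in which each block costs at most its length.
The lower limit of its averages is at most $1$. So is the upper limit if the trace
is ultimately periodic, because the blocks then have bounded length.

Suppose that the machine halts. Take a listing in $P'$ with output $1$, of length
$\ell$ and load $\Lambda\ge1$. Apply Lemma~\ref{l:magnify} with any $K$ and with
$B\ge2\Lambda$. Then $x_\ell\ge(2K)^B\ge Kx_1$. Put $Q=\prod_jx_j^2$ and let $R_j$
consist of $Q/x_j^2$ squares of side $x_j$. The resulting block $u$ has length at
most $5\ell Q$. Every dependency test costs at least $KQ$ by
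Lemma~\ref{l:tests}(2), and the closing test costs $x_\ell^2Q/x_1^2\ge KQ$. Hence
$u^\omega$ has value at least $K/(5\ell)$ in both semantics. The system and
$\ell$ do not depend on $K$, so the supremum is infinite.
\end{proof}
\begin{proof}[Proof of (2)]
Take $N$ and $K$ as in Theorem~\ref{t:silent}, and use the padded blocks for $P'$
with one grid per region. If the machine does not halt, each block has a violated
dependency or satisfies $z_\ell\le z_1$. So it has a cheap test, and we conclude
as in~(1). If the machine halts, repeat the block of squares with the sides $x_j$
from~(1). Every test in it charges at least $K$ times as many positions as it
credits.
\end{proof}

\subsection{Approximability Results}

We return to the upper-limit semantics. The automaton $\A_1$ has unbounded width,
and $\A_2$ has silent transitions. For non-negative sums, one of these features
is necessary.

\begin{theorem}\label{t:positive}
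Let $\A$ be a $(\LimAvg;g)$-automaton without silent transitions, where either
$g$ is regular, or $g=\Sum^+$ and a bound on the width is given. Given $\A$, a
system $M$ and a rational $\varepsilon>0$, one can decide whether $\val_M(\A)$ is
finite and, if it is, compute it with error at most $\varepsilon$.
\end{theorem}

The proof is given in Section~\ref{s:proof}.

\begin{remark}\label{r:sum}
The theorem fails for $g=\Sum$, already at width $3$. Use the words
$\#I_1\cdots I_\ell$, with listings from $P$, in place of blocks. At $\#$, launch
a slave that guesses a full chain and returns its height. Launch $\Zero$
elsewhere. If the machine halts, the first slave can return at most
$\min(\ell,2h)$, so all traces have value at most $1$. Otherwise we can choose
each listing with an output larger than the square of its starting position,
which gives a trace of value $\infty$.
\end{remark}

\subsection{Summary and Open Problems}

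\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Slaves & Without silent transitions & With silent transitions\\
\hline
$\Min$, $\Max$, $\Sum^B$ & Approximable (\ref{t:positive}) & Inapproximable (\ref{t:silent})\\
$\Sum^+$, bounded width & Approximable (\ref{t:positive}) & Inapproximable (\ref{t:silent})\\
$\Sum^+$, any width & Inapproximable (\ref{t:main}) & Inapproximable (\ref{t:silent})\\
$\Sum$, bounded or any width & Inapproximable (\ref{r:sum}) & Inapproximable (\ref{t:silent})\\
\hline
\end{tabular}
\caption{The worst-case value of non-deterministic $(\LimAvg;g)$-automata, with
references to the statements. Each negative result holds for one fixed automaton.}
\label{tab}
\end{table}

Table~\ref{tab} covers all slave value functions of~\cite{CHO15}. One natural
subclass remains open: $(\LimAvg;\Sum^+)$-automata of unbounded width, without
silent transitions, whose slaves are deterministic. Our proof of
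Theorem~\ref{t:main} needs slaves that choose a smallest grid. The results also
do not bear on the conjecture of~\cite{CHO15} about emptiness.

\section{Applications}\label{s:applications}

\subsection{Universality}

A system can be absorbed into the master automaton. Add a component that accepts
the words that are not traces and launches only $\Zero$. It assigns $0$ to these
words and leaves the values of traces unchanged. Theorems~\ref{t:main}
and~\ref{t:silent} therefore strengthen the undecidability of universality
from~\cite{CHO15} as follows.

\begin{corollary}\label{c:univ}
Let $K\ge2$ and $0<\varepsilon<1/2$. For $(\LimAvg;\Sum^+)$-automata without
silent transitions, it is undecidable whether $\sup_w\A(w)$ is at most $1$ or at
least $K$. For $(\LimAvg;g)$-automata with values in $[0,1]$, and each $g$, it is
undecidable whether it is at most $\varepsilon$ or at least $1-\varepsilon$. Both
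statements hold for automata that accept every word and use a fixed set of slaves.
\end{corollary}

\subsection{Refinement}

Inclusion asks whether $\A(w)\le\mathbb B(w)$ for all $w$. A much weaker
requirement is that $\A$ be bounded on every set of words on which $\mathbb B$ is
bounded. No decidable relation lies between the two.

\begin{corollary}
There is a fixed deterministic $(\LimAvg;\Sum^+)$-automaton $\mathbb B$ with the
following property. Given a $(\LimAvg;\Sum^+)$-automaton $\A$ without silent
transitions, it is undecidable whether $\A(w)\le\mathbb B(w)$ for all $w$, or $\A$
is unbounded on $\{w:\mathbb B(w)=1\}$.
\end{corollary}
\begin{proof}
At each $\#$, let $\mathbb B$ launch a slave that returns the distance to the next
$\#$, and elsewhere let it launch $\Zero$. Let $\A$ be $\A_1'$ with the system
from Theorem~\ref{t:periodic}(1) absorbed. If the machine does not halt, $\A$ can
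pay at most the length of each block, while $\mathbb B$ pays this length at the
first letter of the block. So the partial sums of $\A$ never exceed those of
$\mathbb B$. If the machine halts, $\A$ is unbounded on the words $u^\omega$ from
that proof, and $\mathbb B(u^\omega)=1$.
\end{proof}

\subsection{Ratio automata}

A \emph{ratio automaton}~\cite{FGR12} has a cost and a reward in $\N$ on each
transition. We consider automata whose accepting runs have positive total reward.
The value of a finite word is the least ratio of total cost to total reward over
its accepting runs.

\begin{corollary}
It is undecidable whether a ratio automaton is bounded by $1$ or is unbounded on
the words it accepts.
\end{corollary}
\begin{proof}
Accept the blocks for $P'$ with one grid per region, and perform one test of
$\A_2'$. Let each charged position have cost $1$, and each credited position
reward $1$; no padding is needed. By the proof of Theorem~\ref{t:periodic}(2), all
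values are at most $1$ if the machine does not halt. If it halts, then for every
$K$ some block has value at least $K$.
\end{proof}

\section{Approximability for Bounded Width}\label{s:proof}

In this section we prove Theorem~\ref{t:positive}.

\para{Overview of the proof.}
We cut words into windows of a computable length $L$. The algorithm asks whether
every word has a run that is cheap on almost all windows and whose slaves return
bounded values. A positive answer gives an upper bound on the worst-case value.
To obtain a lower bound from a negative answer, we show that both kinds of failure
can be made to dominate everything that precedes them.
\begin{enumerate}
\item \emph{Step 1.} We stretch a window so that a run either reaches a large
average on it or has a cheap counterpart on the original window.
\item \emph{Step 2.} We show that if counters cannot be kept bounded, they can be
forced to exceed any prescribed function of the position.
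\item \emph{Step 3.} We combine the two constructions.
\end{enumerate}

\smallskip\noindent{\bf Proof of Step 1.}

\begin{lemma}\label{l:window}
Let $\F$ be a finite automaton with weights in $\{0,\dots,W\}$, and let
$\varepsilon>0$ be rational. One can compute $L$ with the following property. For
all $v\in\Sigma^L$, $\lambda\ge0$ and $m\in\N$ there is a non-empty word $\hat v$
that connects the same pairs of states as $v$, such that every run on $\hat v$
satisfies one of the following:
\begin{enumerate}
\item[(a)] for some $t\ge1$, its first $t$ transitions weigh at least
$\lambda(m+t)$;
\item[(b)] some run on $v$ with the same endpoints weighs at most
$(\lambda+\varepsilon)L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ map a word to the set of pairs of states that it connects. By
Theorem~\ref{t:known}(2), every word has a factorization tree with at most $H$
levels, for a computable $H$. Take an integer $D\ge\max(2,10HW/\varepsilon)$ and
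put $L=D^D+1$.

The lengths of all nodes in the tree for $v$ add up to at most $HL$. So there is
$s\in\{D,D^2,\dots,D^D\}$ such that the nodes with lengths in $(s/D,s]$ have total
length at most $HL/D$. Call a node \emph{heavy} if it is longer than $s$. The root
is heavy, and there are at most $HL/s$ heavy nodes. The non-heavy children of
heavy nodes partition $v$. They form at most $2HL/s$ maximal groups of consecutive
siblings. Set aside the first and the last member of each group. The members set
aside have total length at most
\[ \frac{HL}{D}+\frac{4HL}{s}\cdot\frac sD\ =\ \frac{5HL}{D}, \]
so every run on $v$ has weight at most $\varepsilon L/2$ on them. Write each group
with at least three members as $dcd'$, where $d$ and $d'$ are the members set
aside. Then $\varphi(d)=\varphi(c)=\varphi(d')$ is idempotent.

Going from left to right, replace each such $c$ by a power $c^n$ with $n\ge1$ and
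$n|c|\varepsilon/2\ge\lambda(m+t_0)$, where $t_0$ is the length of the new word
before this power. The result $\hat v$ satisfies $\varphi(\hat v)=\varphi(v)$.

Consider a run on $\hat v$. If in some power every copy of $c$ weighs more than
$(\lambda+\varepsilon/2)|c|$, then (a) holds with $t=t_0+n|c|$. Otherwise select in
each power a copy of weight at most $(\lambda+\varepsilon/2)|c|$. Since
$\varphi(dc^i)=\varphi(d)$ and $\varphi(c^id')=\varphi(d')$ for all $i$, the parts
of the run on $dc^nd'$ before and after the selected copy can be replaced by runs
on $d$ and $d'$. This gives a run on $v$ as in~(b).
\end{proof}

\smallskip\noindent{\bf Proof of Step 2.}
Let $F:\N\to\N$ be non-decreasing. An interval that starts after $j$ transitions
\emph{exceeds} $F$ if its count is greater than $F(j)$. A run is
\emph{$F$-bounded} if none of its intervals exceeds $F$; a number $K$ is read as a
constant function. The part of an $F$-bounded run that starts after $t$ transitions
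is $F_t$-bounded, where $F_t(j)=F(t+j)$.

\begin{lemma}\label{l:growth}
Suppose that a counter automaton has no bounded accepting run on some word. Then
for every non-decreasing $F$ there is a word on which every accepting run has
infinitely many intervals that exceed $F$.
\end{lemma}
\begin{proof}
Order the actions by keep $<$ increment $<$ reset. The \emph{effect} of a finite
run records, for each counter, the largest action applied to it. The \emph{type}
of the run consists of its effect and its endpoints. Sets of types form a finite
monoid under composition, and so do relations on states. Fix $\eta\ge1$ such that
all $\eta$-th powers in both monoids are idempotent.

Call a word $u$ \emph{$K$-tame} if for every non-decreasing $F$ there is a word
$u'$, a \emph{witness} for $F$, such that $|u'|\ge|u|$ and
\begin{enumerate}
\item[(i)] states connected by $u'$ are connected by $u$, and
\item[(ii)] every $F$-bounded run on $u'$ has the type of a $K$-bounded run on $u$.
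\end{enumerate}
Every word $u$ is $|u|$-tame. If $u_1$ is $K_1$-tame and $u_2$ is $K_2$-tame, then
$u_1u_2$ is $(K_1+K_2)$-tame: take a witness $u_1'$ for $F$, followed by a witness
$u_2'$ for $F_{|u_1'|}$.

We claim that all positive powers of a non-empty $K$-tame word $u$ are
$3\eta K$-tame. By the rule for concatenation, it suffices to show that
$u^{b\eta}$ is $2\eta K$-tame for $b\ge3$. Let $\tau$ be the set of types of
$K$-bounded runs on $u$. Given $F$, concatenate infinitely many witnesses of $u$,
each for $F_t$, where $t$ is the length written before it. Group them into words
$U_1,U_2,\dots$ of $\eta$ witnesses each.

A \emph{good loop} is a run on some $U_{i+1}\cdots U_j$, with $1\le i<j$, that has
equal endpoints and whose effect on each counter is keep or reset. In an infinite
$F$-bounded run, each counter is reset infinitely often or incremented only
finitely often. So every such run on $U_1U_2\cdots$ contains a good loop. By
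K\"onig's lemma there is $n$ such that every $F$-bounded run on
$u'=U_1\cdots U_n$ contains a good loop with $j<n$.

The word $u'$ satisfies~(i) for $u^{b\eta}$, by the choice of $\eta$. For~(ii),
split an $F$-bounded run into the parts before, on and after a good loop. Their
types lie in the idempotent $\tau^\eta$. Hence each of them is the type of an
$\eta K$-bounded run on $u^\eta$. Concatenate the first of these runs, $b-2$ copies
of the second, and the third. The result has the required type. The second run
keeps or resets each counter, so every interval has increments in at most two of
the $b$ parts. This proves the claim.

Now take $x$ and $E$ from Theorem~\ref{t:known}(3). By induction on $E$, there is
$K$ such that all words $E(n)$, $n\ge1$, are $K$-tame. Choose $n_1<n_2<\cdots$ so
that the $K$-bounded runs on all the words $E(n_j)$ have the same set $\sigma$ of
types. Given $F$, let $w=xu_1u_2\cdots$, where $u_j$ is a witness of $E(n_j)$ for
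$F_t$ and $t=|xu_1\cdots u_{j-1}|$.

Suppose that an accepting run on $w$ has only finitely many intervals that exceed
$F$. These intervals are finite. After them, the run contains a loop on some
$u_{i+1}\cdots u_j$ that resets every counter. By~(ii), its type lies in
$\sigma^{j-i}$. By~(i), its first state is reachable on $xE(n_1)\cdots E(n_i)$.
From there, follow a $(j-i)K$-bounded run of this type on each further group of
$j-i$ factors. This is a bounded accepting run on $xE(n_1)E(n_2)\cdots$, a
contradiction.
\end{proof}

\smallskip\noindent{\bf Proof of Step 3.}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
If $g$ is regular, apply Theorem~\ref{t:known}(1) and add a constant that makes
all weights non-negative. This yields a $(\LimAvg;\Sum^+)$-automaton of width $1$.
So assume that $g=\Sum^+$ and that the width is at most $k$. Absorb $M$ as in
Section~\ref{s:applications}, and scale the absolute values of the weights to
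integers. We must approximate $\val=\sup_w\A(w)$.

\para{Flattening.}
A state of the automaton $\F$ consists of a master state and $k$ slots, each of
which is free or holds a state of a slave. A transition follows the master, places
the new slave in a free slot, advances all slaves by one letter, and frees the
slots of slaves that choose to stop in an accepting state. Its weight is the sum
of the weights of the slave transitions. Let $W$ bound these sums.

Each slot has a counter. It is reset if the slot is free after the transition.
Otherwise it is incremented if the slave took a non-zero weight, and kept if not.
One more counter is reset when the master enters an accepting state, and is kept
otherwise. Accepting runs of $\A$ correspond to accepting runs of $\F$.

For such a run, let $R(t)$ be the sum of the values of the slaves launched at the
first $t$ positions, and let $C(t)$ be the weight of the first $t$ transitions of
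$\F$. The value of the run is $\limsup R(t)/t$. We have $C(t)\le R(t)$, and the
difference is at most the sum of the values of $k$ slaves.

\para{The algorithm.}
Extend the states of $\F$ so that they also record the effect of the run so far.
Let $L$ be given by Lemma~\ref{l:window} for this extension. Thus the run in
case~(b) of the lemma has the same effect as the given run.

For rational $\lambda\ge0$, define a counter automaton $\G_\lambda$ over the
alphabet $\Sigma^L$. In its first phase it follows arbitrary runs of $\F$ on
windows and keeps all counters. At some point it moves to its second phase for
good. There its transitions are the runs of $\F$ on a window that weigh at most
$(\lambda+\varepsilon)L$, and they act on the counters by their effects. Call
$\lambda$ \emph{safe} if $\G_\lambda$ has a bounded accepting run on every word.
This is decidable by Theorem~\ref{t:known}(3). We show that
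\begin{equation}\label{e:safe}
\lambda\text{ safe}\ \Longrightarrow\ \val\le\lambda+\varepsilon,
\qquad\qquad
\lambda\text{ not safe}\ \Longrightarrow\ \val\ge\lambda .
\end{equation}
This suffices. The automaton $\G_\lambda$ is the same for all $\lambda\ge W$, so
$\val$ is finite exactly if $W$ is safe. In that case, the least safe multiple of
$\varepsilon$ is within $\varepsilon$ of $\val$.

\para{The safe case.}
Consider a $K$-bounded accepting run of $\G_\lambda$ and the underlying run of
$\A$. A slave launched in the second phase lives within one interval of its slot
and two further windows. So its value is at most $(K+2)LW$. Hence $R(t)-C(t)$ is
bounded, and the run has value at most $\lambda+\varepsilon$.

\para{The unsafe case.}
For each $v\in\Sigma^L$ and $m\in\N$, fix a word $\hat v(m)$ as in
Lemma~\ref{l:window}. Put
\[
G(0)=0,\qquad
G(j+1)=G(j)+\max\{|\hat v(m)|: v\in\Sigma^L,\ m\le G(j)\},\qquad
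F(j)=\lceil\lambda(G(j)+1)\rceil .
\]
Let $v_1v_2\cdots$ be the word that Lemma~\ref{l:growth} gives for $\G_\lambda$ and
$F$. Let $\hat w=\hat v_1(m_1)\hat v_2(m_2)\cdots$, where $m_j$ is the total length
of the first $j-1$ factors. By induction, $m_{j+1}\le G(j)$. We show that every
accepting run of $\A$ on $\hat w$ satisfies $R(t)\ge\lambda t$ for infinitely many
$t$.

If case~(a) of Lemma~\ref{l:window} holds on infinitely many factors, this follows
from $C(t)\le R(t)$. Otherwise case~(b) holds on almost all factors. Replace the
run on these factors by the runs from~(b), and on the finitely many earlier factors
by any runs with the same endpoints. We obtain an accepting run of $\G_\lambda$ on
$v_1v_2\cdots$ that eventually has the same effects as the run on $\hat w$. It has
infinitely many intervals that exceed $F$.

Consider such an interval in the second phase, starting after $j$ windows. It
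belongs to a slot, because the additional counter is never incremented. On the
corresponding factors of $\hat w$ this slot is never freed, so it holds a single
slave. This slave was launched at a position $t\le G(j)+1$, and its value is
greater than $F(j)\ge\lambda t$. Hence $R(t)\ge\lambda t$. Different intervals
give different slaves, and therefore different positions $t$. This
proves~\eqref{e:safe}.
\end{proof}

\section{Related Work}

\para{Nested weighted automata.}
The exact decision problems were studied in~\cite{CHO15}, and bounded width
in~\cite{CHO16}. Automata of bounded width have the expressive power of automata
with monitor counters~\cite{CHO16b}. The tool QuAK leaves out limit-average
universality because it is undecidable~\cite{HMSY26}.

\para{Exact undecidability.}
Comparison of min-plus automata is undecidable~\cite{Kro94}. So are the threshold
problems for their worst-case averages, on finite words~\cite{DGM17} and on
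infinite words~\cite{DDGRT10}. Lemma~\ref{l:programs} takes the representation of
a counter by a value and its negative from Almagor, Boker and
Kupferman~\cite{ABK11}. Repeated simulation with a growing budget comes from reset
nets~\cite{DFS98}; see also~\cite{ABHT20,DDGRT10}. Remark~\ref{r:sum} is essentially
the known undecidability of upper boundedness for integer weights~\cite{ABK11}.
The new ingredients of our reductions are Lemma~\ref{l:magnify} and the tests.

\para{Approximation.}
The closest positive result is that of Colcombet and Daviaud~\cite{CD13}, for
non-nested automata on finite words. Their proof uses factorization trees, as does
Lemma~\ref{l:window}. Inapproximability is known for probabilistic
automata~\cite{MHC03} and, by a reduction from them, for weighted timed
games~\cite{GO24}. Those models store numbers in probabilities or clocks, which
nested weighted automata lack.

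\para{Boundedness.}
Lemma~\ref{l:growth} adapts the stabilization argument from the theory of
limitedness~\cite{Kir05,Leu91} to a bound that grows with the position. That
non-determinism can measure roots of a length goes back at least to
Simon~\cite{Sim90b}. Nested blocks compared only asymptotically also underlie the
undecidability of MSO with the unbounding quantifier~\cite{BPT16}.

\section{Conclusion and Future Work}

Approximation does not rescue verification against non-deterministic nested
limit-average automata in general, even for one fixed specification. For
non-negative sums there are two independent obstacles, silent transitions and
unbounded width, and excluding both makes the worst-case value computable to any
precision. Several questions remain. One is the case of deterministic slaves.
Another is the complexity of Theorem~\ref{t:positive}, which we have not optimized,
and its counterpart for lower limits. A third is whether finiteness of the
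worst-case value is decidable for $(\LimAvg;\Sum^+)$-automata in the upper-limit
semantics, when all words are allowed.

\end{document}
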